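# Square-root regularity for the moments and cumulants of Gaussian zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gass found the asymptotics of the $p$-th central moment and the $p$-th cumulant of the number of zeros of a Gaussian process under hypotheses on $2p-1$ derivatives. We show that the correct order is $\sqrt p$. His moment theorem holds with $q$ derivatives if $p<q(q+1)$ and fails if $p>q(q+1)$. For a fixed stationary process it holds with one derivative whenever the $p$-th moment is finite, and we find the sharp smoothness threshold for this finiteness. His cumulant theorem holds with $q\ge\min\{p,5\sqrt p\}$ derivatives, under a non-degeneracy condition that follows from his hypotheses and is automatic for stationary processes.

## 1. Introduction

Let $U$ be an open interval of $\mathbb R$, or a circle. For $n$ in an unbounded subset of $(0,\infty)$, let $f_n$ be a centered Gaussian process on $nU$ with covariance $r_n$. Let $f_\infty\ne0$ be a centered stationary Gaussian process on $\mathbb R$. We study
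$$Z_n(\phi)=\sum_{f_n(x)=0}\phi(x/n).$$
Write $p'=p/(p-1)$. For an integer $q\ge1$ and $\alpha\in(1,2]$, the hypotheses of [G] can be stated as follows.

**H$(q,\alpha)$.** All the processes have $C^q$ paths, and for $u,v\le q$:

- $r_n^{(u,v)}(nx+s,nx+t)\to\psi(x)r_\infty^{(u,v)}(s,t)$, uniformly in $x\in U$ and locally uniformly in $s,t$. Here $\psi$ is uniformly continuous and lies between two positive constants.
- $|r_n^{(u,v)}(s,t)|\le g(|s-t|)$ for all $n\le\infty$, where $\sum_{k\ge0}\sup_{[k,k+1]}g^\alpha<\infty$.

### Previous results

Let $p\geq2$ be an integer and $\phi\in L^1\cap L^{p^2}$. Gass [G, Theorem 1.6] proved that under H$(2p-1,2)$ the normalized $p$-th central moment of $Z_n(\phi)$ converges to the Gaussian one. Under H$(2p-1,p')$ he proved that the $p$-th cumulant satisfies
$$n^{-1}\kappa_p(Z_n(\phi))\to\gamma_p\int_U\phi^p. \tag{1.1}$$
Ancona, Gass, Letendre and Stecconi [AGLS] extended these results to random fields, still with $2p-1$ derivatives. Ancona and Letendre [AL] need only $p$ derivatives for the moments of a fixed stationary process, but they require covariance decay $o(|t|^{-4p})$.

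For mere finiteness of the $p$-th moment, Armentano, Azaïs, Dalmao, León and Mordecki [A+] showed that $p<q(q+1)/2-1$ suffices for a non-degenerate $C^q$ Gaussian process. Cuzick [C] gave an exact integral criterion in the stationary case.

### New results

**Theorem A (moments).** Let $p\ge2$ be real. Assume one of the following.

- (a) H$(q,2)$ holds and $p<q(q+1)$.
- (b) $U=\mathbb R$, $f_n=f_\infty$ for all $n$, H$(1,2)$ holds, and the number of zeros in $[0,1]$ has a finite $p$-th moment.

Then there is $\gamma_2>0$, depending only on $f_\infty$, such that for every $\phi\in L^1\cap L^p(U)$,
$$n^{-1/2}\big(Z_n(\phi)-\mathbb EZ_n(\phi)\big)\longrightarrow\mathcal N(0,\gamma_2\|\phi\|_2^2)$$
in law, with convergence of all moments and absolute moments of order at most $p$.

The moment condition in (b) is clearly necessary. For the covariance $(1+|t|)e^{-|t|}$ all moments are finite by [C]. So they all converge, although the paths are not $C^2$.

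For $p\geq 2$ put
$$\beta(p)=\min_{m=1,2,\dots}\Big(\frac{p-1}m+\frac{m+1}2\Big),\qquad s_p=\frac p{\beta(p)}.$$
Thus $s_2=1$, $s_3=6/5$, $s_4=4/3$, $s_9=2$, and $s_p\sim\sqrt{p/2}$.

**Theorem B (sharpness).**

1. If $p>q(q+1)$, some sequence satisfying H$(q,\alpha)$ for all $\alpha$ has $\mathbb EZ_n(1_{[0,1]})^p=\infty$ for every $n$.
2. Suppose a nonzero stationary Gaussian process has a spectral density with a finite moment of order $2s$, where $s>s_p$. Then its number of zeros in $[0,1]$ has a finite $p$-th moment.
3. For $1\le s<s_p$ this can fail, even for a stationary process satisfying H$(\lfloor s\rfloor,\alpha)$ for all $\alpha$.

For cumulants we use a non-degeneracy condition that involves no smoothness. Square brackets denote divided differences.

**ND$(k)$.** For every $L$ there is $c>0$ such that the following holds for large $n$. Let $W_i\subset nU$ be intervals of length at most $L$, at mutual distance at least $1$. Let $z_{i,1},\dots,z_{i,k_i}\in W_i$ be distinct, with $\sum k_i\le k$. Then the covariance matrix of $(f_n[z_{i,1},\dots,z_{i,j}])_{i,\,j\le k_i}$ is at least $c\,\mathrm{Id}$.

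By Lemma 1, ND$(2p)$ follows from Gass's hypothesis H$(2p-1,2)$. It is also automatic when the $f_n$ are stationary on the line or the circle.

**Theorem C (cumulants).** Let $p\ge2$ be an integer and $q\ge\min\{p,5\sqrt p\}$. Assume H$(q,p')$ and ND$(2p)$. Then (1.1) holds for every $\phi\in L^1\cap L^p(U)$, with the same constant $\gamma_p$ as in [G].

By Theorem B(3), the order $\sqrt p$ in Theorem C is optimal. The constant $5$ is not claimed to be. We do not settle the endpoints $p=q(q+1)$ and $s=s_p$, nor whether ND$(2p)$ can be dropped for non-stationary sequences.

Several ideas come from earlier work. Divided differences were used in [C, AL], ear decompositions in [G], and Rolle's theorem with small-ball bounds in [A+]. Our use of Meyer's inequalities follows the idea of [NN]. Step 5 of Section 4 is the chaos argument of [BM].

## 2. Preliminaries

Throughout, $n$ is large, $f=f_n$, and constants do not depend on $n$. Write $N(\varphi)=\sum_{f(x)=0}\varphi(x)$, $N(I)=N(1_I)$ and $V(t_1,\dots,t_m)=\prod_{i<j}|t_i-t_j|$.

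Cut $nU$ into consecutive *cells* $J_y$ of lengths in $[\frac12,1]$. Let $I_y$ be the $p$-neighbourhood of $J_y$ in $nU$, and put
$$G(y,y')=\sup\{g(|s-t|):s\in I_y,\ t\in I_{y'}\}.$$
Under H$(q,\alpha)$ the sums $\sum_{y'}G(y,y')^\alpha$ are bounded and have uniformly small tails.

We use four standard facts.

**(F1)** Under H$(q,2)$, for $s<q$, the Hölder norm $\|f\|_{C^s(I)}$ has bounded moments of all orders, uniformly over intervals of bounded length. This follows from the Sobolev embedding of $W^{q,b}$ with $b$ large.

**(F2)** Let $s>1$ be a non-integer. If $h$ has $\lceil s\rceil$ zeros in an interval of length $\delta$, then $|h|\le\|h\|_{C^s}\delta^s$ and $|h'|\le\|h\|_{C^s}\delta^{s-1}$ on that interval, by Rolle's theorem.

**(F3)** Let $\mathbb P_x$ be the law of $f$ given $f(x)=0$. For measurable $\Psi\ge0$, the Kac–Rice formula [AW, Chapters 3 and 6] reads
$$\mathbb E\sum_{f(x)=0}\Psi(x,f)=\int\frac{\mathbb E_x[|f'(x)|\Psi(x,f)]}{\sqrt{2\pi\operatorname{Var}f(x)}}\,dx.$$
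By Gaussian regression and Jensen's inequality, moments of norms of $f$ are no larger under $\mathbb P_x$ than under $\mathbb P$.

**(F4)** Under ND$(k)$, for $m\le k$ points in an interval of bounded length, the density of $(f(t_1),\dots,f(t_m))$ is at most $C/V(t)$. Indeed, the map from divided differences to values has determinant $\pm V(t)$.

**Lemma 1.** H$(q,2)$ implies ND$(q+1)$. If moreover $U$ is the line or a circle and every $f_n$ is stationary, then ND$(k)$ holds for all $k$.

*Proof.* If ND$(k)$ fails, there are linear combinations $\xi_n$ of the divided differences, with unit coefficient vectors, such that $\operatorname{Var}\xi_n\to0$ along a sequence $n\to\infty$. Pass to a subsequence on which the coefficients converge and the intervals form groups $\nu$, with base points $x_{n,\nu}$, such that:

- the nodes of group $\nu$ converge after translation by $-x_{n,\nu}$;
- the distances between groups tend to infinity.

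Write $\xi_n=\sum_\nu T_{n,\nu}f_n(x_{n,\nu}+\cdot)$. By the Hermite–Genocchi formula, a divided difference of order $j$ is an average of $f^{(j)}/j!$. So $T_{n,\nu}$ converges to a finitely supported distribution $T_\nu$. By Hermite interpolation, some $T_\nu$ is nonzero. Since $r_\infty\in L^2$, the spectral measure $\mu_\infty$ has a density. Hence the entire function $\widehat T_\nu$ is nonzero $\mu_\infty$-almost everywhere.

If $k=q+1$, only derivatives of order at most $q$ occur. The covariances between groups tend to zero, so $\liminf\operatorname{Var}\xi_n\ge\inf\psi\cdot\int|\widehat T_\nu|^2d\mu_\infty>0$. This is a contradiction.

In the stationary case $\psi$ is constant. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\int\chi\,d\mu_\infty>0$. On a circle, view $r_n$ as a periodic function. Then
$$\operatorname{Var}\xi_n\ge\int\chi\Big|\sum_\nu e^{i\lambda x_{n,\nu}}\widehat T_{n,\nu}\Big|^2d\mu_n=\sum_{\nu,\nu'}\int r_n(x_{n,\nu}-x_{n,\nu'}+t)K_{n,\nu,\nu'}(t)\,dt,$$
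where the kernels $K_{n,\nu,\nu'}$ converge in the Schwartz space. By dominated convergence the right side tends to $\psi\sum_\nu\int\chi|\widehat T_\nu|^2d\mu_\infty>0$, again a contradiction. ∎

With only one group, the last argument needs no decay. So (F4) holds for all $m$ for any fixed nonzero stationary process with a spectral density.

Call a loopless multigraph *Eulerian* if it is connected and all its degrees are even.

**Lemma 2.** Let $p\geq 2$. Let $\Gamma$ be a rooted Eulerian multigraph on $l\le p$ vertices, with edge weights $c_e\in[0,1]$. There are a spanning tree $T$ and exponents $\sigma_e\in[p',2]$, taken from a finite set depending on $p$, such that
$$\prod_{e\in\Gamma}c_e\le\prod_{e\in T}c_e^{\sigma_e}.$$
Moreover, at every vertex, the sum of $2p'-\sigma_e$ over the edges to its children is at most $p'+4(l-1)/(p-1)$.

*Proof.* We may assume all $c_e>0$. Grow the tree from the root. An edge leaving the current vertex set lies on a cycle, since the degrees are even. Following that cycle gives a path $e_0,\dots,e_j$ with both ends in the current set and $j\ge1$ new internal vertices.

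Give the two end edges the exponent $2p/(p+j-1)$ and the inner edges the exponent $p'$. Then $\sum_i(1-1/\sigma_{e_i})=1$. Put $b_e=c_e^{\sigma_e}$, and let $e_*$ minimize $b_e$ on the path. Taking products over the path,
$$\prod_e c_e=\prod_{e\ne e_*}b_{e_*}^{1-1/\sigma_e}\,b_e^{1/\sigma_e}\le\prod_{e\ne e_*}b_e.$$
Add the edges other than $e_*$ to the tree and continue. Bound the weights of edges never used by $1$.

A vertex has at most one child along an inner edge, and that edge contributes $p'$. An end edge has $2p'-\sigma_e\le2j/(p-1)$. There are two end edges per path, and the numbers $j$ sum to $l-1$. ∎

## 3. Local moments

**Proposition 3.** Let $f$ be a centered Gaussian process on an interval $J$ of length in $[\frac12,1]$. Let $s>1$ be a non-integer and $M\ge2$ an integer. Suppose that $A=\|f\|_{C^s(J)}$ has moments of all orders and that the density bound in (F4) holds for $m\le M$. If $2\le p<s\min\{\beta(p),M\}$, then
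$$\mathbb EN(|\varphi|1_J)^p\le C\int_J|\varphi|^p.$$
The constant depends only on $p,s,M$ and the assumed bounds.

*Proof.* Let $\ell(a)$ be the Lebesgue measure of $\{t\in J:|f(t)|\le a\}$. We first show that, for $1\le m\le M$ and $\varepsilon>0$,
$$\mathbb E_x\ell(a)^{m(m-1)/2+\varepsilon}\le Ca^{m-1}. \tag{3.1}$$
This is trivial for $m=1$. For $m\geq2$, let $E$ be the part of the sublevel set to the right of $t_1=x$. Put
$$\mathcal I=\int_{t_2<\dots<t_m,\ t_i\in E}V(t_1,\dots,t_m)\prod_{i<m}(t_{i+1}-t_i)^{\eta-1}\,dt_2\cdots dt_m,\qquad \eta=\frac{\varepsilon}{m-1}.$$
We have $\mathbb P_x(|f(t_i)|\le a\text{ for all }i)\le Ca^{m-1}/V(t)$. Hence $\mathbb E_x\mathcal I\le Ca^{m-1}$.

Cut $E$ into $2m-2$ consecutive pieces of equal measure, and restrict $t_{i+1}$ to the $2i$-th piece. All mutual distances are then at least $|E|/(2m)$, and each occurs in the integrand with a positive total exponent. So $\mathcal I\ge c|E|^{m(m-1)/2+\varepsilon}$. The same argument to the left of $x$ proves (3.1).

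The function $\beta$ is the piecewise linear interpolation of the values $\beta(1+m(m-1)/2)=m$. Put $b=\min\{\beta(p),M\}$. Hölder's inequality, (3.1) and $\ell\le1$ give
$$\mathbb E_x\ell(a)^{p-1}\le C_\varepsilon a^{b-1-\varepsilon}\qquad(a\le1). \tag{3.2}$$

Call a dyadic subinterval of $J$ *heavy* if it contains at least $k=\lceil s\rceil$ zeros. If $J$ is not heavy, then $N(|\varphi|1_J)^p\le k^{p-1}N(|\varphi|^p1_J)$, and (F3) bounds this contribution.

Otherwise let $\mathcal Z_j$ be the set of zeros whose smallest heavy dyadic interval has generation $j$. There are almost surely finitely many zeros, so these sets exhaust them. A heavy interval of generation $j$ contains at most $2k$ points of $\mathcal Z_j$. By (F2),
$$\#\mathcal Z_j\le C2^j\ell(A2^{-js}),\qquad |f'|\le A2^{-j(s-1)}\ \text{ on }\mathcal Z_j.$$
Hölder's inequality and (F3) therefore give
$$\mathbb E\Big(\sum_{x\in\mathcal Z_j}|\varphi(x)|\Big)^p\le C2^{j(p-s)}\int_J|\varphi(x)|^p\,\mathbb E_x\big[A\,\ell(A2^{-js})^{p-1}\big]dx.$$
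The contribution of $\{A>2^{j\varepsilon}\}$ decays faster than any power of $2^{-j}$. On the complement, use (3.2). The right side is then at most $C2^{j(p-sb+O(\varepsilon))}\int_J|\varphi|^p$. Since $p<sb$, Minkowski's inequality lets us sum over $j$. ∎

**Corollary 4.** Under either hypothesis of Theorem A:

- **(L1)** $\mathbb EN(|\varphi|1_{J_y})^p\le C\int_{J_y}|\varphi|^p$.
- **(L2)** The variables $N(J_y)^p$ are uniformly integrable in $(n,y)$.

*Proof.* In case (a) we have $q\ge2$. Take $M=q+1$, as Lemma 1 allows. The ratio $p/\beta(p)$ is nondecreasing. So if $\beta(p)\le q+1$, then $p/\beta(p)\le q/2+1/(q+1)<q$. Thus $p<q\min\{\beta(p),M\}$ in all cases. Apply Proposition 3 with $s$ close to $q$, both to $p$ and to a slightly larger exponent.

In case (b), (L2) follows from stationarity. The measure
$$B\mapsto\mathbb E\sum_{x\in B,\ f(x)=0}N([x-1,x+1])^{p-1}$$
is locally finite and translation invariant, so it is a multiple of Lebesgue measure. Now (L1) follows from $N(|\varphi|1_J)^p\le N(J)^{p-1}N(|\varphi|^p1_J)$. ∎

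## 4. Proof of Theorem A

We use only H$(1,2)$, (L1) and (L2).

Put $X_1=f/\sqrt{\operatorname{Var}f}$ and write $X_1'=vX_2$, where $v>0$ and $\operatorname{Var}X_2=1$. Then $X(x)=(X_1(x),X_2(x))$ is a standard Gaussian vector. By ND$(2)$, $v$ is bounded and the covariances between $X(x)$ and $X(x')$ are at most $Cg(|x-x'|)$. These covariances and $v$ converge locally to those of the stationary limit.

Let $P_t=e^{t\mathcal L}$ be the Ornstein–Uhlenbeck semigroup over the Gaussian Hilbert space $H$ of $f$, and let $D$ be the Malliavin derivative. By Meyer's inequalities [N, Section 1.5], the operator
$$\mathcal R=(D^2)^*(I-\mathcal L)^{-1}:L^b(\Omega;H\otimes H)\to L^b(\Omega)$$
is bounded for every $1<b<\infty$, with a bound depending only on $b$. On the $j$-th chaos, $(D^2)^*D^2=j(j-1)$. Hence $-\mathcal L\Phi=\mathcal RD^2\Phi$ whenever $\Phi$ has no chaos component of order $0$ or $1$.

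**Step 1: smoothing.** Let $\mathsf n$ be the standard Gaussian density, and put $\mathsf m(b)=\int|b+w|\mathsf n(w)dw$. Let $\varphi$ be bounded with compact support. Mehler's formula and the Kac–Rice formula for a non-centered process give
$$P_tN(\varphi)=\int\varphi\,v\,k_t(X)\,dx,\qquad k_t(a,b)=\mathsf n(ua)\mathsf m(ub),\quad u=(e^{2t}-1)^{-1/2}. \tag{4.1}$$
The function $k_t$ is even, has Gaussian mean $1/\pi$, and satisfies $\partial_tk_t=\mathcal Lk_t$ on $\mathbb R^2$. Put $K_t=\int_t^\infty(k_s-1/\pi)\,ds$. It is smooth, with derivatives of polynomial growth. We claim that, uniformly in $t>0$,
$$|\nabla^2K_t|\le C(k_t+\Theta),\qquad \Theta(a,b)=1+|a|+|b|+\big|\log|a|\big|. \tag{4.2}$$

Indeed, $\mathsf m(b)\le1+|b|$, $|\mathsf m'|\le1$ and $\mathsf m''=2\mathsf n$. With $u=u(s)$, this gives
$$|\partial_a\partial_bk_s|+|\partial_b^2k_s|\le Cu^2e^{-u^2a^2/4},\qquad |a\partial_ak_s|+|b\partial_bk_s|\le Cu(|a|+|b|).$$
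Integrate these bounds against $|ds|=du/(u(1+u^2))$. It follows that $\partial_a\partial_bK_t$, $\partial_b^2K_t$, $a\partial_aK_t$ and $b\partial_bK_t$ are all $O(\Theta)$. The remaining derivative is given by the equation $\mathcal LK_t=1/\pi-k_t$:
$$\partial_a^2K_t=1/\pi-k_t-\partial_b^2K_t+a\partial_aK_t+b\partial_bK_t.$$
This proves (4.2).

**Step 2: a square function bound.** Set
$$\Phi_t=\int\varphi vK_t(X)dx,\qquad N_y=N(|\varphi|1_{J_y}),\qquad M_y=P_tN_y+\int_{J_y}|\varphi|\Theta(X)dx.$$
The variable $\Phi_t$ is even and centered, and $D^2\Phi_t=\sum_{i,j}\int\varphi v\,\partial_i\partial_jK_t(X)\,X_i\otimes X_j\,dx$. By (4.1), (4.2) and the bound on $\sum_{y'}G(y,y')^2$,
$$P_tN(\varphi)-\mathbb EN(\varphi)=\mathcal RD^2\Phi_t,\qquad \|D^2\Phi_t\|^2\le C\sum_{y,y'}G(y,y')^2M_yM_{y'}\le C\sum_yM_y^2. \tag{4.3}$$
The variable $\Theta(X(x))$ has moments of all orders. Use Jensen's inequality for $P_t$ and let $t\to0$. We obtain
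$$\|N(\varphi)-\mathbb EN(\varphi)\|_p\le C(Q+\|\varphi\|_2),\qquad Q=\Big\|\Big(\sum_yN_y^2\Big)^{1/2}\Big\|_p. \tag{4.4}$$

**Step 3: reduction to continuous $\phi$.** Let $\varphi=\phi(\cdot/n)$ with $\|\phi\|_1+\|\phi\|_p\le1$. Applying (4.4) to $|\varphi|$ gives $\|\sum N_y\|_p\le C(n+Q)$. By (L1), $\sum\mathbb EN_y^p\le Cn$. Interpolate $\ell^2$ between $\ell^1$ and $\ell^p$ with $\vartheta=p'/2$:
$$Q\le C(n+Q)^{1-\vartheta}n^{\vartheta/p},\qquad 1-\vartheta+\vartheta/p=\tfrac12.$$
Since $Q$ is finite, considering $Q\le n$ and $Q>n$ separately gives $Q\le C\sqrt n$. Thus
$$\|Z_n(\phi)-\mathbb EZ_n(\phi)\|_p\le C\sqrt n\,(\|\phi\|_1+\|\phi\|_p). \tag{4.5}$$
This extends to $L^1\cap L^p$ by Fatou's lemma. By density we may now assume $\phi\in C_c(U)$. Only $O(n)$ cells meet the support of $\varphi$. Put $W_n=n^{-1/2}(N(\varphi)-\mathbb EN(\varphi))$.

**Step 4: $|W_n|^p$ is uniformly integrable.** Let $\xi=n^{-1/2}D^2\Phi_t$. By (4.3), $\|\xi\|^p\le Cn^{-1}\sum M_y^p$. By (L2) and Jensen's inequality, these variables are uniformly integrable in $(n,t)$.

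Split $\xi$ according to whether $\|\xi\|\le R$. The image of the first part under $\mathcal R$ is bounded in $L^{2p}$. The image of the second is uniformly small in $L^p$ when $R$ is large. So $|P_tW_n|^p$ is uniformly integrable, and we let $t\to0$.

**Step 5: convergence in law.** The Hermite expansion of $k_t$ has the form $\sum_je^{-jt}h_j$. Here $h_j=0$ for odd $j$, $\|h_j\|_2\le e^j\|k_1\|_2$, and $h_2=(b^2-a^2)/(2\pi)$. Let $\mathcal J_j$ be the projection on the $j$-th chaos. By (4.1), $\mathcal J_jN(\varphi)=\int\varphi vh_j(X)dx$. We have the standard bound
$$|\mathbb Eh_j(X(x))h_j(X(x'))|\le\|h_j\|_2^2\,(Cg(|x-x'|))^j. \tag{4.6}$$
By dominated convergence, $\operatorname{Var}\mathcal J_jW_n\to c_j\|\phi\|_2^2$, where $c_j\ge0$ depends only on $f_\infty$. If we normalize $r_\infty(0)=1$, then
$$c_2=\frac{v_\infty^2}{2\pi^2}\int(r_\infty+r_\infty''/v_\infty^2)^2.$$
This is positive, because $r''=-v_\infty^2r$ has no nonzero solution in $L^2$.

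Fix $K$ and $k\ge3$. By the diagram formula, $|\kappa_k(\mathcal J_{\le K}W_n)|$ is bounded by finitely many sums
$$Cn^{-k/2}\sum_{y_1,\dots,y_k}\prod_{ij\in\Gamma}G(y_i,y_j),$$
with $\Gamma$ Eulerian and each $y_i$ ranging over $O(n)$ cells. By Lemma 2 with $p=k$, each sum is at most $Cn^{1-k/2}(\max_y\sum_{y'}G(y,y')^{k'})^{k-1}$. Since $k'<2$, Hölder's inequality and the small tails of $\sum G^2$ show that the inner sum is $o(n^{1-k'/2})$. So these cumulants tend to zero, and $\mathcal J_{\le K}W_n$ is asymptotically Gaussian.

It remains to show that
$$\lim_{K\to\infty}\limsup_n\|\mathcal J_{>K}W_n\|_2=0.$$
Expand the square as a sum over pairs of cells. By (4.6), pairs farther apart than a large fixed distance contribute $O(2^{-K})$. The function $\varphi$ is asymptotically constant on cells. So for the other pairs it suffices to show that $\limsup_n\sup_y\|\mathcal J_{>K}N(J_y)\|_2\to0$.

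Let $N^{(m)}\le N(J_y)$ count the sign changes along a grid $t_0,\dots,t_m$ dividing $J_y$ into equal parts. Then
$$\mathbb E[N(J_y)-N^{(m)}]=\frac1\pi\int_{J_y}v-\frac1\pi\sum_i\arccos\mathbb E[X_1(t_i)X_1(t_{i+1})].$$
This tends to zero uniformly in $y$ as $n\to\infty$ and then $m\to\infty$. By (L2), the difference is also small in $L^2$.

Finally, $N^{(m)}=\frac12\sum_i(1-\operatorname{sgn}X_1(t_i)\operatorname{sgn}X_1(t_{i+1}))$. Approximate $\operatorname{sgn}$ by a polynomial in $L^4(\mathsf n)$. This approximates $N^{(m)}$ in $L^2$ by polynomials of fixed degree, uniformly in $(n,y)$, which proves the claim.

Hence $W_n$ converges in law, with $\gamma_2=\sum c_j$. This sum is finite by (4.5). Step 4 gives the convergence of moments. ∎

## 5. Proof of Theorem B

Let $\xi$ be the smooth stationary Gaussian process with covariance $e^{-t^2/2}$.

**Part 1.** Let $T$ be the Taylor polynomial of $\xi$ at $0$ of degree $q$. Take a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Take a smooth $\chi_0$ supported in $(1,2)$ and equal to $1$ on $[\frac54,\frac74]$. Put $\lambda_j=2^{j^2}$, $a_j=2^{-j}\lambda_j^{-q}$, and
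$$w(t)=\sum_{j\ge1}a_j\chi_0(2^jt)\sin\lambda_jt.$$
This series converges in $C^q$. With an independent standard Gaussian $\zeta$, define for $n\in\mathbb N$ and $t\in\mathbb R$
$$f_n(t)=\xi(t)-\chi(nt)(\xi-T)(t)+n^{-1}\zeta w(t).$$
The linear map $\xi\mapsto\chi(n\cdot)(\xi-T)$ has norm $O(1/n)$ from $C^{q+1}[-2,2]$ to $C^q$. So the relevant covariance derivatives of $f_n$ and $\xi$ differ by $O(n^{-1}e^{-(s-t)^2/4})$, and H$(q,\alpha)$ holds.

On $[0,1/n]$ we have $f_n=T+\zeta w/n$. The event $\{|\zeta|\ge1,\ \sup_{[0,1]}|T|<a_j/n\}$ has probability at least $c_na_j^{q+1}$. For large $j$ it forces at least $c2^{-j}\lambda_j$ zeros. Thus
$$\mathbb EN([0,1])^p\ge c_n2^{-j(p+q+1)}\lambda_j^{p-q(q+1)}\longrightarrow\infty\qquad(j\to\infty).$$

**Part 2.** Choose a non-integer $s'\in(s_p,s)$. By the theorems of Kolmogorov and Fernique, $\|f\|_{C^{s'}[0,1]}$ has moments of all orders. By the remark after Lemma 1, Proposition 3 applies with $M$ arbitrarily large.

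**Part 3.** With independent copies $\xi_j,\eta_j$ of $\xi$, put
$$f(t)=\sum_{j\ge0}a_j\big(\xi_j(t)\cos\lambda_jt+\eta_j(t)\sin\lambda_jt\big).$$
Here $a_0=1$, $\lambda_0=0$, and $a_j=2^{-j}\lambda_j^{-s}$ for $j\ge1$. The frequencies $\lambda_j\geq1$ will be chosen inductively. The covariance is $e^{-t^2/2}\sum a_j^2\cos\lambda_jt$. So the spectral density has a finite moment of order $2s$, and H$(\lfloor s\rfloor,\alpha)$ holds.

Let $m$ attain the minimum defining $\beta(p)$. Then $m\beta(p)\ge p>s\beta(p)$, so $m>s$. Put $\ell=a_j^{1/m}$, and note that $\lambda_j\ell\to\infty$ as $\lambda_j\to\infty$.

Let $u$ be the sum of the terms of index less than $j$. By Šidák's inequality, a symmetric slab and a symmetric convex set are positively correlated under a centered Gaussian law. Together with Taylor's formula, this gives
$$\mathbb P\Big(\sup_{[0,\ell]}|u|\le3a_j\Big)\ge\mathbb P\Big(\sup_{[0,1]}|u^{(m)}|\le1\Big)\prod_{k<m}\mathbb P\big(|u^{(k)}(0)|\le\ell^{m-k}\big)\ge c_j\ell^{m(m+1)/2}.$$
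Here $c_j>0$ depends only on the earlier frequencies.

Independently, $\xi_j\ge5$ on $[0,1]$ with a fixed positive probability. If the frequencies grow fast enough, the sum of the later terms is at most $a_j$ in absolute value on $[0,1]$ with probability at least $\frac12$. On these three independent events, $f$ alternates in sign along $(\pi/\lambda_j)\mathbb Z\cap[0,\ell]$. By stationarity,
$$\mathbb EN([0,1])^p\ge\lfloor1/\ell\rfloor\,\mathbb EN((0,\ell))^p\ge c_j'\lambda_j^p\ell^{\,p-1+m(m+1)/2}=c_j''\lambda_j^{p-s\beta(p)}.$$
The constant $c_j''$ does not depend on $\lambda_j$. Choose $\lambda_j$ so large that the right side exceeds $j$. ∎

## 6. Proof of Theorem C

We may assume that either $q=p$, or $5\sqrt p\le q<p$. In the second case $q>25$. In both cases $p<q(q+1)$, so Corollary 4 and (4.5) apply.

A *configuration* $S$ is a set of at most $p$ points of $nU$. Its Kac–Rice density $\rho(S)$ is the density of $(f(x))_{x\in S}$ at $0$, multiplied by $\mathbb E[\prod_{x\in S}|f'(x)|\mid f|_S=0]$. Its cumulant density is
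$$F(S)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}\rho(A),$$
where $\pi$ runs over the partitions of $S$.

The *windows* of $S$ are its connected components when points at distance less than $1$ are joined. Define $F^*(S)$ by the same sum, restricted to partitions into unions of windows. Let $w(S)$ be this restricted sum with every coefficient replaced by $1$. Write $B(x)$ for the window of $x$ and $y(x)$ for its cell. The symbol $y_B$ denotes any cell meeting the window $B$.

Call a sequence of symmetric functions $\Phi_n$ on $(nU)^k$ *summable* if
$$\operatorname*{ess\,sup}_{x_1}\int|\Phi_n|\,dx_2\cdots dx_k\le C \tag{6.1}$$
and, for every compact $K\subset U$,
$$\lim_{R\to\infty}\limsup_n\frac1n\int_{(nK)^k\cap\{\operatorname{diam}>R\}}|\Phi_n|=0. \tag{6.2}$$
The main task is to show that $F^*$ is summable for each $k\le p$.

### 6.1 Correlations between configurations

For $h\in H$ put $h(x)=\mathbb E[hf(x)]$ and $|h|_y=\max_{u\le q}\sup_{I_y}|h^{(u)}|$. Let $\Pi_S$ be the orthogonal projection on $H_S=\operatorname{span}\{f(x),f'(x):x\in S\}$. Put
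$$\tau(S,S')=\|\Pi_S\Pi_{S'}\|,\qquad \omega_S(y)=\sup_{h\in H_S,\ \|h\|\le1}|h|_y.$$
Let $\delta_i(B)$ be the minimum of $1$ and the diameters of the $i$-point subsets of $B$. Define
$$\Lambda_B=\prod_{l=q+1}^{2|B|-1}\delta_{\lceil(l+1)/2\rceil}(B)^{-1}\ge1,\qquad \lambda_S=\max_{B\subset S}\Lambda_B.$$
Maxima over $B\subset S$ always run over windows.

**Lemma 5.** For $p'\le\sigma\le2p'$,
$$\omega_S(y)\le C\max_{B\subset S}\Lambda_BG(y_B,y),\qquad \tau(S,S')\le C\max_{B\subset S'}\Lambda_B\,\omega_S(y_B), \tag{6.3}$$
$$\sum_y\omega_S(y)^\sigma\le C\lambda_S^{2p'-\sigma}. \tag{6.4}$$

*Proof.* List the points of a window $B$ twice each, in increasing order, as $z_1,\dots,z_{2|B|}$. Divided differences of $h$ of order at most $q$ are bounded by $|h|_{y_B}$. The recursion for order $l>q$ divides by $z_{i+l}-z_i\ge\delta_{\lceil(l+1)/2\rceil}(B)$. Hence $|h[z_1,\dots,z_j]|\le C\Lambda_B|h|_{y_B}$.

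The variables $f[z_1,\dots,z_j]$, over all windows, form a basis of $H_S$. Their Gram matrix is bounded below by ND$(2p)$, which extends to double nodes by continuity. So
$$\|\Pi_Sh\|\le C\max_{B\subset S}\Lambda_B|h|_{y_B}.$$
Taking $h=f^{(u)}(x)$ with $x\in I_y$ gives the first bound in (6.3). Applying it to $S'$, with $h\in H_S$, gives the second.

For each $y$ choose $e_y=f^{(u_y)}(x_y)$ with $u_y\le q$ and $x_y\in I_y$. Young's inequality for the kernel $G$, whose rows are bounded in $\ell^{p'}$, gives
$$\Big\|\sum c_ye_y\Big\|^2\le\sum G(y,y')|c_yc_{y'}|\le C\|c\|_{(2p')'}^2.$$
By duality, $\sum_y|h|_y^{2p'}\le C\|h\|^{2p'}$. Applying this to an orthonormal basis of $H_S$ proves (6.4) for $\sigma=2p'$. The case $\sigma=p'$ follows from (6.3), and Hölder's inequality gives the rest. ∎

For $\sigma=2p'$ the bound (6.4) does not depend on how close together the points of $S$ are. This is the source of the gain in regularity.

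### 6.2 A graph bound

Put $\varepsilon_0=1/(6p)$. Define *tied* configurations recursively. A single window is tied. A disjoint union of two tied unions of windows $S',S''$ is tied if $\tau(S',S'')>\varepsilon_0$.

By successive merging, every configuration $S$ splits into tied sets $S_1,\dots,S_l$ with $\tau_{ij}=\tau(S_i,S_j)\le\varepsilon_0$ for $i\neq j$.

**Lemma 6.** For such a splitting,
$$|F^*(S)|\le C\prod_iw(S_i)\sum_\Gamma\prod_{ij\in\Gamma}\tau_{ij},$$
where $\Gamma$ runs over the Eulerian multigraphs on $\{1,\dots,l\}$ with multiplicities at most two.

*Proof.* Multiply the covariances between $S_i$ and $S_j$ by a complex number $z_{ij}=z_{ji}$ with $|z_{ij}|\tau_{ij}\le2\varepsilon_0$. For $A\subset S$, the covariance matrix of $(f,f')|_A$ becomes
$$\Sigma_z=\Sigma_0^{1/2}(I+E)\Sigma_0^{1/2},\qquad\|E\|\le\tfrac13.$$
Define the holomorphic function
$$\rho_z(A)=\det(2\pi\Sigma_z)^{-1/2}\int_{\mathbb R^A}\prod_{x\in A}|b_x|\,e^{-\frac12(0,b)^T\Sigma_z^{-1}(0,b)}\,db.$$
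We have $\operatorname{Re}\Sigma_z^{-1}\ge\frac12\Sigma_0^{-1}$ and $|\det\Sigma_z|\ge c\det\Sigma_0$. Rescaling $b$ gives $|\rho_z(A)|\le C\prod_i\rho(A\cap S_i)$. So the corresponding function $F_z^*$ is bounded by $C\prod w(S_i)$.

Changing the sign of $(f,f')$ on one $S_i$ leaves $F_z^*$ unchanged. If all $z_{ij}$ across a cut of $\{1,\dots,l\}$ vanish, then $\rho_z$ factorizes, and the cumulant $F_z^*$ vanishes. So every monomial $\prod z_{ij}^{n_{ij}}$ in its Taylor series corresponds to an Eulerian multigraph.

By Cauchy's estimate, the coefficient of this monomial is at most $C\prod w(S_i)\prod(\tau_{ij}/2\varepsilon_0)^{n_{ij}}$. Set $z_{ij}=1$. Group the terms by reducing each positive $n_{ij}$ to $1$ or $2$ according to its parity, and sum the geometric series. ∎

Apply Lemma 2 to each $\Gamma$. By (6.3), $\tau(S',S'')\le C\Lambda_B\Lambda_{B'}G(y_B,y_{B'})$ for some windows $B\subset S'$ and $B'\subset S''$. In particular, each merge supplies a pair of windows for which this product is bounded below. Also $\prod w(S_i)\le w(S)$. This gives the cruder bound
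$$|F^*(S)|\le Cw(S)\sum_T\prod_{BB'\in T}\big(\Lambda_B\Lambda_{B'}G(y_B,y_{B'})\big)^{p'}, \tag{6.5}$$
where $T$ runs over the trees on the set of windows.

### 6.3 The case $q=p$

If every window of $A$ has at most $q$ points, then, as in [AL],
$$\rho(A)\le C\prod_{B\subset A}V(B). \tag{6.6}$$
Indeed, the density of $f|_A$ is at most $C/\prod V(B)$. When $f|_B=0$ and $x\in B$, we have $f'(x)=f[B,x]\prod_{x'\in B\setminus\{x\}}(x-x')$, and $f[B,x]$ has bounded variance.

Now let $q=p$. Consider a window $B$ with $m$ points. If $2m-1\le p$, then $\Lambda_B=1$, so assume $2m-1>p$. For $i=\lceil(l+1)/2\rceil$ we have $V(B)\le C\delta_i^{i(i-1)/2}\le C\delta_i^{l(l-1)/8}$. Hence
$$\Lambda_B\le CV(B)^{-e},\qquad e=8\Big(\frac1p-\frac1{2m-1}\Big).$$
This window has degree at most $p-m$ in any tree, and
$$p'(p-m)e=\frac{8(p-m)(2m-1-p)}{(p-1)(2m-1)}\le\frac{2(m-1)^2}{(p-1)(2m-1)}\le1.$$
So (6.5) and (6.6) give $|F^*|\le C\sum_T\prod_{BB'\in T}G(y_B,y_{B'})^{p'}$. Summing from the leaves shows that $F^*$ is summable.

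### 6.4 The case $5\sqrt p\le q<p$

Put $\theta_i=(i-2)(i+1)/2$ and $\theta=\theta_q$. Then $\theta\ge11p$. Let $\mathbb P^x$ be the Palm law, whose density with respect to $\mathbb P_x$ is proportional to $|f'(x)|$. Define
$$Y_y=\max_{3\le i\le q}\delta_i\big(f^{-1}(0)\cap I_y\big)^{-\theta_i/\theta}\ge1.$$

**Lemma 7.**

1. Under $\mathbb P$ and under every $\mathbb P^x$, the probability that $Y_y>t$ is at most $Ct^{-\theta+1/4}$.
2. If $Y_y\le t$, then $I_y$ contains at most $Ct$ zeros, and every set $B$ of $m\le p$ of them has $\Lambda_B\le t^{2(m-1)}$.

*Proof.* (1) It suffices to bound the probability of $\delta_i<\delta$ by $C_\varepsilon\delta^{\theta_i-\varepsilon}$ for every $\varepsilon>0$. The density of $\mathbb P^x$ has bounded moments of all orders, so by Hölder's inequality we may replace $\mathbb P^x$ by $\mathbb P_x$.

Under $\mathbb P_x$ with $\operatorname{dist}(x,I_y)\le1$, put $\tilde f=f[x,\cdot]$. In all other cases put $\tilde f=f$. By (F1), $\|\tilde f\|_{C^s(I_y)}$ has bounded moments for $s<q-1$. Let $j=i-1$. By ND$(q+1)$, the density of $(\tilde f(t_1),\dots,\tilde f(t_j))$ is at most $C/V(t)$. Here we use that a Schur complement of a matrix bounded below has the same lower bound.

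If $\delta_i<\delta\le1$, then one of $O(1/\delta)$ fixed intervals of length comparable to $\delta$ contains $j$ zeros of $\tilde f$. Outside an event of probability smaller than any power of $\delta$, (F2) gives $|\tilde f|\le\delta^{j-\varepsilon}$ on that interval. Test this at $j$ equally spaced points different from $x$. The total probability is at most
$$C\delta^{-1+j(j-\varepsilon)-j(j-1)/2}=C\delta^{\theta_i-j\varepsilon}.$$

(2) The count follows from $\delta_q\ge1/t$. If $2m-1\le q$, then $\Lambda_B=1$.

Suppose $(q+2)/2\le m\le q$. For $l\ge9$ we have $\theta_{\lceil(l+1)/2\rceil}\ge(l^2-9)/8\ge l(l-1)/8$. So $\Lambda_B\le t^{\theta e}$, where
$$e=8\Big(\frac1q-\frac1{2m-1}\Big)\le\frac{2(2m-1)}{q^2}\le\frac{2(m-1)}\theta.$$
The first inequality is the arithmetic–geometric mean inequality. The second follows from $\frac{2m-1}{2m-2}\le1+\frac1q\le\frac{q^2}{2\theta}$.

For $m>q$, each further point adds two factors, each at most $\delta_q^{-1}\le t$. ∎

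**Lemma 8.** For $1\le m\le p$ put $\kappa=p'+4\frac{p-m}{p-1}+\frac1{4p}$. Then, for almost every $x_1$,
$$\int_{S=\{x_1,\dots,x_m\}\text{ tied}}w(S)\,\Lambda_{B(x_1)}^2\,\lambda_S^\kappa\,dx_2\cdots dx_m\le C.$$

*Proof.* The windows of a tied set can be ordered as $B_1\ni x_1,B_2,\dots$, with cells $y_j$ meeting $B_j$ and $y_1=y(x_1)$, so that
$$\Lambda_{B_j}\,\omega_{B_1\cup\dots\cup B_{j-1}}(y_j)\ge c\qquad(j\ge2). \tag{6.7}$$
This follows by induction. If $S=S'\cup S''$ is the last merge and $x_1\in S'$, order $S'$ first. Then order $S''$, starting from the window supplied by the second bound in (6.3). The inequalities persist because $\omega_S$ increases with $S$.

Fix the assignment of the labels to ordered windows, of sizes $m_j$. Fix also a term $\prod_{A\in\pi}\rho(A)$ of $w$. There are finitely many such choices.

Take independent processes indexed by the blocks of $\pi$. The block of $x_1$ has law $\mathbb P^{x_1}$, and the others have law $\mathbb P$. By Kac–Rice, the integral is $\rho(\{x_1\})\le C$ times the expected sum of $\Lambda_{B_1}^2\lambda_S^\kappa$ over the corresponding tuples of zeros. Each window consists of zeros of a single process. Replace $Y_y$ by its maximum over these processes.

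For $t=1,2,4,\dots$, consider the tuples with $\max_jY_{y_j}\in(t/2,t]$. Put $L_j=t^{2(m_j-1)}$. Then $\Lambda_{B_j}\le L_j$ and $\prod L_j\le t^{2(m-1)}$.

*The sum over these tuples.* Given the earlier windows, (6.7) and (6.4) with $\sigma=2p'$ leave at most $CL_j^{2p'}$ choices for $y_j$. Each point other than $x_1$ then has at most $Ct$ choices. So in every realization the sum is at most
$$Ct^{m-1}\Big(\prod_jL_j\Big)^{2p'+\kappa}\le Ct^{(m-1)(1+4p'+2\kappa)}.$$

*The probability that such a tuple exists.* By (6.7) and (6.3), each $j\geq2$ has an $i<j$ with $G(y_i,y_j)\ge c/(L_iL_j)$. Given $y_i$, this leaves at most $C(L_iL_j)^{p'}$ choices for $y_j$. Follow these links back to $y_1$. Along such a path each $L_i$ occurs at most twice. So all the $y_j$ lie in a deterministic set of at most $Ct^{4p'(m-1)}$ cells. One of these cells has $Y_y>t/2$. By Lemma 7, the probability is at most $Ct^{4p'(m-1)-\theta+1/4}$.

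Put $u=(p-m)/(p-1)$, so that $(m-1)p'=p(1-u)$. Then
$$(m-1)(1+8p'+2\kappa)\le p-1+p(1-u)(10+8u)+\tfrac12\le11p-\tfrac12.$$
Since $\theta\ge11p$, level $t$ contributes at most $Ct^{-1/4}$. Sum over dyadic $t$. ∎

We now prove the following strengthening of (6.1), for $S=\{x_1,\dots,x_k\}$:
$$\int|F^*(S)|\,\lambda_S^{1/(4p)}dx_2\cdots dx_k\le C. \tag{6.8}$$
Use Lemma 6, and then Lemma 2 with the tied set containing $x_1$ as root. Note that $\lambda_S\le\prod\lambda_{S_i}$. It suffices to integrate
$$\prod_i1_{\{S_i\text{ tied}\}}\,w(S_i)\lambda_{S_i}^{1/(4p)}\prod_{ij\in T}\tau(S_i,S_j)^{\sigma_{ij}}$$
for a fixed partition of the labels, a fixed tree and fixed exponents. We drop all constraints between different $S_i$.

For a parent $S_i$ and a child $S_j$, (6.3) and $\sigma=\sigma_{ij}\le2$ give
$$\tau(S_i,S_j)^\sigma\le C\sum_{x\in S_j}\Lambda_{B(x)}^2\,\omega_{S_i}(y(x))^\sigma.$$
Integrate from the leaves. For each term, first integrate the other points of $S_j$ by Lemma 8, and then integrate $x$ by (6.4). This leaves the factor $C\lambda_{S_i}^{2p'-\sigma}$ at the parent.

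If a tied set has $m$ points, then $l-1\le p-m$. By Lemma 2, the power of $\lambda$ accumulated at that set is at most the exponent $\kappa$ of Lemma 8. So Lemma 8 applies at every step, including the root. This proves (6.8).

For (6.2), the region $\lambda_S>\Lambda$ contributes at most $C\Lambda^{-1/(4p)}$ by (6.8). On the region $\lambda_S\le\Lambda$ use (6.5). The integral of $w$ over any product of cells is bounded, by Hölder's inequality and Corollary 4. A configuration of large diameter has a long tree edge. So the contribution of this region tends to zero as $R\to\infty$. Letting $\Lambda\to\infty$ shows that $F^*$ is summable.

### 6.5 Conclusion

The Leonov–Shiryaev formula for cumulants of products [LS] is the algebraic identity
$$F^*(S)=\sum_\pi\prod_{A\in\pi}F(A).$$
The sum runs over the partitions whose join with the partition into windows is $\{S\}$. The term $\pi=\{S\}$ is $F(S)$.

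In every other term the blocks are smaller, and they are connected by a tree of pairs of points at distance less than $1$. By induction on $k$, integrating from the leaves proves (6.1) for such a term. If $\operatorname{diam}S>R$, some block has diameter at least $R/p-1$. Rooting the tree at that block proves (6.2). Hence $F$ is summable for all $k\le p$.

For bounded, compactly supported $\varphi_i$, the Kac–Rice formula gives the standard identity [G, Section 3.1]
$$\kappa\big(N(\varphi_1),\dots,N(\varphi_p)\big)=\sum_{\{A_1,\dots,A_k\}}\int F(x_1,\dots,x_k)\prod_{j=1}^k\prod_{i\in A_j}\varphi_i(x_j)\,dx, \tag{6.9}$$
where the sum runs over the partitions of $\{1,\dots,p\}$. By (6.1) and Hölder's inequality for the measure $|F|\,dx$,
$$\big|\kappa(Z_n(\phi_1),\dots,Z_n(\phi_p))\big|\le Cn\prod_i\|\phi_i\|_p.$$
By (4.5), this bound extends to $L^1\cap L^p$. So it suffices to prove (1.1) for $\phi\in C_c(U)$.

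In (6.9) substitute $x_1=nx$ and $x_j=nx+t_j$, and divide by $n$. There are three regions.

- *Diameter greater than $R$.* The contribution is small for large $R$, by (6.2).
- *Diameter at most $R$, and all gaps at least $\eta$.* Here $F$ converges uniformly to the cumulant density $F_\infty$ of $f_\infty$. Indeed, $\rho$ is continuous on non-degenerate covariance matrices and is unchanged by the factor $\psi(x)$.
- *Diameter at most $R$, and some gap less than $\eta$.* Bound $|F|$ by $C\sum_\pi\prod_{A\in\pi}\rho(A)$. The integral over $x_1\in J_y$ is then at most $C\,\mathbb E[\widetilde N^k1_{\mathcal E}]$. Here $\widetilde N$ counts the zeros of $k$ independent copies of $f$ within distance $R$ of $J_y$, and $\mathcal E$ is the event that two of these zeros are within $\eta$ of each other. By (6.6) for one and two points, $\mathbb P(\mathcal E)\le C_R\eta$. By (L2), the contribution tends to zero uniformly as $\eta\to0$.

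By Fatou's lemma and (6.1), $F_\infty(0,\cdot)$ is integrable. Let $n\to\infty$, then $\eta\to0$, then $R\to\infty$. We obtain (1.1) with
$$\gamma_p=\sum_{k=1}^p\left\{{p\atop k}\right\}\int_{\mathbb R^{k-1}}F_\infty(0,t_2,\dots,t_k)\,dt,$$
where the braces denote Stirling numbers of the second kind. This is the constant of [G]. ∎
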